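\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Beyond-Planarity: The Exact Density of Bipartite 2-Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is \emph{$2$-planar} if it can be drawn with at most two crossings per edge. Angelini, Bekos, Kaufmann, Pfister and Ueckerdt proved that a bipartite $2$-planar multigraph on $n$ vertices has at most $3.5n-7$ edges. They constructed simple graphs with $3.5n-12$ edges and multigraphs with $3.5n-8$ edges. We close both gaps.

A simple bipartite $2$-planar graph on $n\ge4$ vertices has at most $\lfloor 3.5n\rfloor-9$ edges, and at most $\lfloor 3.5n\rfloor-10$ edges if $n\equiv0,2,4,7\pmod 8$. The resulting bound is attained for every $n\ge47$, but not for $n=46$. We also characterize the graphs with $3.5n-9$ edges and determine the maximum for multigraphs for every $n\ge8$.
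\end{abstract}

\section{Introduction}

A graph is \emph{$k$-planar} if it has a drawing in which no edge is crossed more than $k$ times. The basic Tur\'an-type question for these graphs asks how many edges they can have on $n$ vertices. For $k=1,2,3,4$ the answer is $4n$, $5n$, $5.5n$ and $6n$, up to additive constants~\cite{Ack,PRTT,PT}. The densest $2$- and $3$-planar multigraphs have been characterized~\cite{BKR}, and there are structural results for nearly densest ones~\cite{BK}.

For bipartite graphs, Karpov~\cite{Kar} settled the case $k=1$: for $n\ge4$, the maximum is $3n-8$ if $n$ is even and $n\ne6$, and $3n-9$ otherwise. Angelini et al.~\cite{ABKPU} treated $k=2$. They proved the upper bound $3.5n-7$, which also holds for multigraphs without homotopic edges, and gave the lower bounds in Table~\ref{tab:results}. They also asked whether the optimal bipartite graphs can be characterized.

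Later work went in other directions. B\"ungener and Pfister~\cite{BP} proved the bound $4n-8$ for $k=3$. Complete bipartite graphs were examined by computer in~\cite{ABKS}. Hungerl\"ander~\cite{Hun} recently obtained a much stronger Crossing Lemma for bipartite graphs, which improves the density bounds for large $k$ but not for $k=2$. To our knowledge, the bounds of~\cite{ABKPU} have remained the best for $k=2$.

\begin{table}[ht]
\centering
\caption{Maximum number of edges in the bipartite $2$-planar case. The exact values hold for simple graphs with $n\ge47$ and for multigraphs with $n\ge8$.}
\label{tab:results}
\begin{tabular}{lccll}
\toprule
 & Lower~\cite{ABKPU} & Upper~\cite{ABKPU} & \multicolumn{2}{l}{Exact value}\\
\midrule
simple graphs & $3.5n-12$ & $3.5n-7$ & $\lfloor3.5n\rfloor-9$ & if $n\equiv1,3,5,6\pmod8$\\
 & & & $\lfloor3.5n\rfloor-10$ & if $n\equiv0,2,4,7\pmod8$\\
multigraphs & $3.5n-8$ & $3.5n-7$ & $\lfloor3.5n\rfloor-7$ & if $4\nmid n$\\
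 & & & $3.5n-8$ & if $4\mid n$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Our contribution}

Define
\[
f(n)=\begin{cases}\lfloor3.5n\rfloor-9&\text{if }n\equiv1,3,5,6\pmod8,\\ \lfloor3.5n\rfloor-10&\text{if }n\equiv0,2,4,7\pmod8.\end{cases}
\]
Our main result is that the maximum number of edges of a simple bipartite $2$-planar graph is at most $f(n)$ for all $n\ge4$ and equals $f(n)$ for all $n\ge47$ (Theorems~\ref{thm:lower} and~\ref{thm:upper}). Theorem~\ref{thm:char} characterizes the graphs with $3.5n-9$ edges and shows that the threshold $47$ cannot be lowered. We do not determine all the values below this threshold. Theorem~\ref{thm:multi} gives the exact answer for multigraphs, and its proof includes a short new proof of the bound $3.5n-7$.

\section{Methodology}

Angelini et al.~\cite{ABKPU} modify an optimal drawing until it contains a spanning quadrangulation. Their modifications may create parallel edges, so they do not distinguish simple graphs from multigraphs. We leave the drawing unchanged and proceed as follows.
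\begin{enumerate}
\item The components of the crossing graph are paths and cycles. We cut the sphere into \emph{tiles}, each containing at most one component.
\item A discharging argument writes $4(3.5n-9-m)$, where $m$ is the number of edges, as a sum of non-negative charges. Simplicity enters through one local condition at the vertices.
\item If the total charge is at most $2$, only five kinds of tiles can occur. Counting their sides restricts $n$ modulo $8$. The same five tiles give the matching constructions.
\end{enumerate}
Discharging in drawings with crossings was developed by Ackerman and Tardos~\cite{AT}; see also~\cite{Ack,BP} and the Density Formula~\cite{KKKRSU}. Dense drawings are described by polygons filled with diagonals in~\cite{BKR,BK}, and cyclic components of the crossing graph are used in~\cite{GKT}. Our hexagonal tile is the repeating pattern of the cylindrical construction in~\cite{ABKPU}. The gain comes from varying the circumference of the cylinder and closing its ends differently.

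\section{Preliminaries}\label{sec:prelim}

We draw on the sphere. In all our drawings, every edge has at most two crossings, no three edges cross at one point, adjacent edges do not cross, and two edges cross at most once. For simple graphs this is no restriction: by Pach, Radoi\v{c}i\'c, Tardos and T\'oth~\cite[Lemma~1.1]{PRTT}, every $k$-planar graph with $k\le3$ has a drawing with at most $k$ crossings per edge in which any two edges share at most one point, endpoints included. For multigraphs we adopt the conventions of~\cite{ABKPU}: they are connected and drawn as above, and each of the two regions bounded by a pair of parallel edges has a vertex in its interior.

The two color classes are $A$ and $B$. Adapting terms of~\cite{ABKPU}, we say that the crossings cut a crossed edge into two \emph{sticks}, which contain its endpoints, and at most one \emph{middle-part}. The \emph{crossing graph} has the crossed edges as its nodes, and two of them are adjacent if they cross.

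\section{Simple Bipartite 2-Planar Graphs}

We begin with the lower bound. Table~\ref{tab:tiles} lists five polygons with diagonals. From now on, the five names refer to these particular tiles. Their corners are numbered $1,2,\dots$ in cyclic order, and the roles of $A$ and $B$ may be exchanged. Only diagonals that are consecutive in the list cross, where the first two lists are read cyclically. A side whose ends have the same color is a \emph{rung}. Corner $5$ of the pentagon lies between two rungs and is called its \emph{apex}.

\begin{table}[ht]
\centering
\caption{The five tiles.}
\label{tab:tiles}
\begin{tabular}{lllc}
\toprule
Tile & Colors of the corners & Diagonals & Loss\\
\midrule
hexagon & $ABBAAB$ & $13,\ 24,\ 35,\ 46,\ 25$ & $0$\\
star & $ABABAB$ & $14,\ 25,\ 36$ & $1$\\
triangle & $AAB$ & none & $3/4$\\
pentagon & $ABBAA$ & $25,\ 13,\ 24,\ 35$ & $1/4$\\
heptagon & $AABAABB$ & $27,\ 13,\ 26,\ 47,\ 35,\ 46$ & $3/4$\\
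\bottomrule
\end{tabular}
\end{table}

Suppose that the sphere is tiled with these tiles so that colors match and each tile has distinct corners. The diagonals and the sides other than rungs then form a bipartite $2$-planar graph, possibly with parallel edges. The \emph{loss} of a tile with $j$ diagonals and $s$ sides, $b$ of which are not rungs, is $3.5(s/2-1)-j-b/2$. The number of edges is $m=\sum(j+b/2)$, and Euler's formula gives $n-2=\sum(s/2-1)$. Hence
\begin{equation}\label{eq:loss}
m=3.5n-7-(\text{total loss}).
\end{equation}

The two rungs of a hexagon separate a path with one edge from a path with three edges. We say that the hexagon is \emph{wide} on the latter path. The diagonal $25$ joins the ends of this path and is called the \emph{chord}. The other four diagonals join one path to the other. A \emph{chain} is a sequence of hexagons in which consecutive ones share a rung. A \emph{ring} is a cyclic chain between two disjoint cycles. The colors of the rungs alternate along a chain, so a ring has an even number of hexagons.

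\begin{theorem}\label{thm:lower}
For every $n\ge47$, and for $n=30$, there is a simple bipartite $2$-planar graph with $n$ vertices and $f(n)$ edges.
\end{theorem}

\begin{proof}
Besides the star, we use three kinds of pieces.

\emph{The ring $R(p,q)$} has boundary cycles of lengths $p$ and $q$ and consists of $h=(p+q)/4$ hexagons. Of these, $(p-h)/2$ consecutive ones are wide on the first cycle, and the others are wide on the second. We use $\{p,q\}=\{6,10\}$, $\{6,18\}$, $\{14,18\}$, $\{18,22\}$, for which $h=4,6,8,10$.

\emph{The annulus $P(i,c)$} has an inner path $x_0\dots x_{8i}$ with a chain of $4i$ hexagons along each side. On the left the first $2i$ hexagons are wide on the path, and on the right the last $2i$ are. At each end of the path we attach a pentagon with its apex there, sharing a rung with each chain. We join the remaining rungs of the two pentagons by a third chain of $2c$ hexagons, of which the first $c$ are wide on one boundary cycle and the last $c$ on the other. An empty chain means that the two pentagons share that rung. Both boundary cycles have length $8i+4c+2$. We use $(i,c)=(0,4),(1,2),(2,0)$, with length $18$, and $(0,2)$, with length $10$. The loss is $1/2$.

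\emph{The disc $D(h,a)$} has an inner path $x_0\dots x_{4h+2}$. On one side of it we place an inner chain of $h$ hexagons with rungs $x_{3t}x_{4h+2-t}$ for $0\le t\le h$, followed by the triangle $x_{3h}x_{3h+1}x_{3h+2}$. On the outside we attach a heptagon whose corners $5,6,7,1$ are $x_1,x_0,x_{4h+2},x_{4h+1}$. We join its rungs $45$ and $12$ by an outer chain along $x_1\dots x_{4h+1}$. The first $a$ hexagons of this chain are wide on the path, and the remaining $4h-3a$ are not. Their total number is even, so the colors match. The boundary cycle has length $12h-8a+2$. We use $(h,a)=(2,1),(4,4),(6,7)$, with length $18$; $(1,0),(3,3)$, with length $14$; and $(1,1)$, with length $6$. The loss is $3/2$.

\medskip\noindent\textbf{No piece has parallel edges.}
No diagonal joins consecutive vertices of a boundary cycle or of the inner path. Two tiles of a piece share only ends of rungs, all of one color, or only vertices of the inner path. So it suffices to compare diagonals that have both ends on the inner path. Pentagons and heptagons have no such diagonals.

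In $P(i,c)$ with $i=1,2$, these diagonals are chords $x_tx_{t+3}$, with $t\equiv0\pmod3$ on the left and $t\equiv2i\not\equiv0\pmod 3$ on the right. In $D(h,a)$, those of the outer chain are chords $x_tx_{t+3}$ with $t\equiv1\pmod3$. A diagonal $x_tx_{t+3}$ of the inner chain has $t\equiv0\pmod3$ or $t=3h-1$. So no two of them coincide.

\medskip\noindent\textbf{Gluing.}
We glue pieces along boundary cycles of equal length, exchanging the colors on one side if necessary. A star is always glued to $R(6,18)$, which has no chord on its $6$-cycle. In all other gluings, parallel edges can only be two chords of the common cycle.

On a boundary cycle of $R$, $D$ or $P(0,c)$, the chords form at most one \emph{run}: for a suitable numbering of the cycle, they start at positions $0,3,6,\dots$. We rotate the pieces so that the two runs start at positions $0$ and $1$. Then they have no common chord. On a boundary cycle of $P(1,2)$ or $P(2,0)$ there are at most two runs, and the cycle has length $18$. Their starting positions miss a residue class modulo $3$. These two pieces are glued only to rings, and we place the run of the ring in the missing class. Thus all graphs below are simple.

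\medskip\noindent\textbf{Counting.}
A \emph{cap} is a tiled disc with a boundary cycle of length $18$. Let $r$ be its number of inner vertices, and let $Q$ be the cap made of a star and $R(6,18)$. We have the following caps, where $+$ denotes gluing.
\begin{center}
\begin{tabular}{llc}
\toprule
Caps & $r$ & Loss\\
\midrule
$Q$;\quad $Q+R(18,q)+R(q,18)$ for $q=14,22$ & $6,38,46$ & $1$\\
$D(2,1)$;\quad $D(4,4)$;\quad $D(6,7)$ & $11,19,27$ & $3/2$\\
$D(1,1)+R(6,18)$;\quad $D(1,0)+R(14,18)$;\quad $D(3,3)+R(14,18)$ & $13,21,29$ & $3/2$\\
$Q+P(0,4)$;\quad $Q+P(1,2)$;\quad $Q+P(2,0)$ & $25,33,41$ & $3/2$\\
\bottomrule
\end{tabular}
\end{center}
Appending $R(18,6)+R(6,18)$ increases $r$ by $24$ and keeps the loss. In the rest of the proof, congruences are modulo $8$. We obtain loss $1$ for $r=6$ and for all $r\equiv6$ from $30$ on. We obtain loss $3/2$ for all $r\equiv3,5,1$ from $11,13,25$ on, respectively.

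Two caps form a sphere with $n=r+r'+18$ vertices.
\begin{itemize}
\item Taking $r'=6$ gives total loss $2$ for $n=30$ and for all $n\equiv6$ from $54$ on. It gives total loss $5/2$ for all $n\equiv3,5,1$ from $35,37,49$ on.
\item Taking $r'=11$ gives total loss $3$ for all $n\equiv0,2$ from $40,42$ on. Taking $r'=13$ gives total loss $3$ for all $n\equiv4$ from $44$ on.
\end{itemize}
By~\eqref{eq:loss}, these graphs have $f(n)$ edges. For $n\equiv7$ with $n\ge55$, take the graph on $n-1$ vertices, place a new vertex on a rung and join it to both ends of the rung. This gives $f(n-1)+2=f(n)$ edges. Finally,
\[
D(1,1)+R(6,10)+P(0,2)+R(10,6)+D(1,1)
\]
has $7+6+10+1+10+6+7=47$ vertices and total loss $7/2$, so it has $154=f(47)$ edges.
\end{proof}

\subsection{The overview of our approach}

For a graph $G$ with $n$ vertices and $m$ edges, put
\[
\Delta(G)=14n-36-4m=4(3.5n-9-m).
\]
Then $\Delta\equiv0\pmod4$ for even $n$ and $\Delta\equiv2\pmod4$ for odd $n$. So the bound $m\le f(n)$ follows from three statements: $\Delta\ge0$; if $\Delta=0$, then $n\equiv6\pmod8$; and if $\Delta=2$, then $n\not\equiv7\pmod8$.

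We decompose an arbitrary drawing into tiles and distribute $\Delta$ over the vertices and the tiles. Lemmas~\ref{lem:vertex} and~\ref{lem:tile} bound these charges from below. Lemma~\ref{lem:global} derives the three statements for connected graphs of minimum degree at least $4$, and an induction removes these two assumptions.

\subsection{The details of our approach}\label{sec:details}

Let $G$ be a connected bipartite graph or multigraph with $n\ge4$ vertices, drawn as in Section~\ref{sec:prelim}.

\paragraph{Clusters.}
A \emph{cluster} is a component of the crossing graph. It is a path $e_1,\dots,e_j$ with $j\ge2$ or a cycle $e_1,\dots,e_j$ with $j\ge3$. Its crossings and middle-parts form its \emph{core}, which is a point, a simple arc or a simple closed curve. At a crossing where two middle-parts meet, they are neighbors in the rotation. So the two sticks at this crossing leave the core on the same side.

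\paragraph{Stretches and ears.}
A \emph{cell} is a component of the complement of the drawing. As $G$ is connected, each cell is an open disc. A cell with no vertex on its boundary is bounded by a closed core. The boundary walk of any other cell is cut into \emph{stretches} by the occurrences of vertices. A stretch is either an uncrossed edge or an \emph{$r$-stretch}, which consists of a stick, $r\ge0$ middle-parts and a stick, all from one cluster.

At each crossing, each of the two edges has a stick. Hence every stick lies on a $0$-stretch on at least one of its two sides. If it does so on both sides, we call it a \emph{tip}. The two ends of a $0$-stretch are distinct, because adjacent edges do not cross.

A stretch that is the whole boundary of a cell is an \emph{ear}, and we use the same name for the cell. An ear is an $r$-stretch with $r\ge1$. It is \emph{short} if $r=1$ and \emph{long} otherwise.

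\paragraph{Tiles.}
The \emph{frame} $M$ is the plane multigraph that consists of all vertices, all uncrossed edges, and the following auxiliary arcs, called \emph{links}.
\begin{itemize}
\item In a cell with at least three stretches, we draw a link alongside each stretch that is not an edge.
\item In a cell with exactly two stretches, neither of which is an edge, we draw one link separating them.
\end{itemize}
In a cell with exactly two stretches, at most one is an edge, since $n\ge4$ and parallel edges do not bound an empty region. Each stretch of a cluster that is not an ear now runs alongside an edge of $M$ with the same ends. Links may be loops.

The faces of $M$ are the \emph{tiles}. A tile may be \emph{empty}, in which case it is the central part of a cell and has at least three sides. Every other tile consists of one cluster, its ears, the strips between its other stretches and $M$, and the vertex-free cell bounded by its core, if there is one. Its sides correspond to the stretches of the cluster that are not ears. A tile is an open annulus if it has a closed core with sticks on both sides, and an open disc otherwise.

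We count sides and corners with multiplicity, so different corners of a tile may lie at the same vertex. Two sticks that are consecutive in a corner belong to an ear. Since each stick lies on a $0$-stretch, each corner of a non-empty tile contains either one stick or the two sticks of an ear. We will repeatedly use the following fact, which holds because no edge has three crossings.
\begin{itemize}
\item[$(*)$] A $1$-stretch along the middle-part of $e_i$ uses sticks of $e_{i-1}$ and $e_{i+1}$. The other sides of these two sticks lie on $0$-stretches that lead to the two endpoints of $e_i$.
\end{itemize}

Call a corner \emph{closed} if it contains a tip or a short ear. At a closed corner, the far ends of the two sides are joined by an edge of $G$ that crosses every edge with a stick in the corner. For a short ear this follows from~$(*)$. For a tip, it is the edge at which the tip ends.

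As before, an edge of $M$ whose ends have the same color is a \emph{rung}. Exactly one of the two sides at a closed corner is a rung. Let $S$ be the spanning subgraph of $M$ obtained by deleting the rungs, let $d(v)$ be the degree of $v$ in $S$, and let $g$ be the number of links in $S$.

For a tile $T$, let $s_T$ be its number of sides, $b_T$ the number of its sides in $S$, and $j_T$ the number of edges of its cluster ($0$ if $T$ is empty). Let $\chi_T$ be $1$ for a disc and $0$ for an annulus. Euler's formula and double counting give
\begin{equation}\label{eq:euler}
n-2=\sum_T\Bigl(\frac{s_T}2-\chi_T\Bigr),\qquad m=\sum_Tj_T+|E(S)|-g,\qquad 2|E(S)|=\sum_Tb_T=\sum_vd(v).
\end{equation}

\paragraph{Charges.}
Since $\Delta=18(n-2)-4n-4m$, the identities~\eqref{eq:euler} yield
\begin{equation}\label{eq:charge}
\Delta=4g+\sum_T(9s_T-18\chi_T-4j_T-4b_T)+\sum_v(2d(v)-4).
\end{equation}
We take the summands as the initial charges of the tiles and the vertices. For a corner, let $w$ be its number of sticks, and let $\beta$ be the number of its two sides that lie in $S$. The corner is \emph{paying} if
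\[
\beta=0,\qquad\text{or}\qquad \beta=1,\ w\ge1\text{ and the corner is not closed.}
\]
Each paying corner moves $2$ units from its tile to its vertex. From now on, \emph{charge} means the charge after this step.

A vertex $v$ with $p(v)$ paying corners has charge $2(d(v)+p(v)-2)$. The \emph{value} of a corner is $9-2w-2\beta$, reduced by $2$ if the corner is paying. The charge of a tile $T$ is the sum of the values of its corners minus $18\chi_T$. The values are as follows.
\begin{center}
\begin{tabular}{lccccc}
\toprule
 & no stick & tip & other single stick & short ear & long ear\\
\midrule
$\beta=0$ & $7$ & -- & $5$ & -- & $3$\\
$\beta=1$ & $7$ & $5$ & $3$ & $3$ & $1$\\
$\beta=2$ & $5$ & -- & $3$ & -- & $1$\\
\bottomrule
\end{tabular}
\end{center}

\begin{lemma}\label{lem:vertex}
If $G$ is simple and has minimum degree at least $4$, then every vertex has non-negative charge.
\end{lemma}

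\begin{proof}
This is clear if $d(v)\ge2$. If $d(v)=0$, then $v$ has at least four sticks and hence at least two corners. All of them have $\beta=0$ and are paying.

Let $d(v)=1$. Then $v$ has at least three sticks and hence at least two corners. If it has three or more corners, one of them has $\beta=0$ and is paying. Otherwise $v$ has exactly two edges $vx,vy$ in $M$, and both corners have $\beta=1$ and $w\ge1$. Suppose that both are closed. As $G$ has only one edge $xy$, this edge crosses all edges with a stick at $v$. There are at least three of those, a contradiction. So one of the two corners is paying.
\end{proof}

The next lemma is proved by a case analysis, which we postpone to Section~\ref{sec:tileproof}.

\begin{lemma}\label{lem:tile}
Every tile of charge at most $2$ is of one of the following kinds.
\begin{enumerate}
\item[(i)] A hexagon or a star. It has charge $0$ and no paying corner.
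\item[(ii)] A triangle, a pentagon or a heptagon. It has charge $1$. A triangle has no paying corner, a pentagon pays exactly at its apex, and a heptagon pays exactly at its corners $6$ and $7$.
\item[(iii)] A tile of charge $2$ with at most one paying corner.
\end{enumerate}
\end{lemma}

A \emph{tube} is a drawing with disjoint nested cycles $C_1,\dots,C_t$ of uncrossed edges that cover all vertices, in which consecutive cycles bound a ring and the two remaining discs are stars. The rings may be arbitrary, not only those of the form $R(p,q)$.

\begin{lemma}\label{lem:global}
Let $G$ be simple and connected, with minimum degree at least $4$. Then $\Delta\ge0$. If $\Delta=0$, then the drawing is a tube and $n\equiv6\pmod8$. If $\Delta=2$, then $n\not\equiv7\pmod8$.
\end{lemma}

\begin{proof}
By~\eqref{eq:charge}, $\Delta$ is $4g$ plus the sum of all charges. These are non-negative by Lemmas~\ref{lem:vertex} and~\ref{lem:tile}, so $\Delta\ge0$. If $\Delta\le2$, then $g=0$, and $S$ consists of the uncrossed edges of $G$.

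Let $\Delta=0$. All tiles are hexagons or stars, no corner is paying, and $d(v)=2$ for all $v$. So $S$ is a union of disjoint cycles. Each face of $S$ is a star or a cyclic chain of hexagons, and the latter is an annulus. The adjacency graph of the faces is a tree of maximum degree at most $2$, hence a path. Thus the drawing is a tube. A ring has an even number of hexagons, each with four sides in $S$, so
\begin{equation}\label{eq:ring}
|C_i|+|C_{i+1}|\equiv0\pmod8.
\end{equation}
Since $|C_1|=|C_t|=6$, it follows that $t$ is odd and $n=\sum_i|C_i|\equiv6\pmod8$.

Let $\Delta=2$, so that $n$ is odd. If a vertex had charge $2$, all other charges would be $0$. Then no corner would be paying and $\sum_vd(v)=2n+1$, which is impossible. Hence $d(v)+p(v)=2$ for all $v$. So $S$ consists of even cycles and of $\pi$ paths, where an isolated vertex counts as a path. There are exactly $2\pi$ paying corners, one at each end of each path. As $n$ is odd, an odd number of the paths have an odd number of vertices, that is, have ends of the same color.

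In particular, there are at least two paying corners, and their number is even. By Lemma~\ref{lem:tile}, the tiles other than hexagons and stars are therefore two heptagons, two pentagons, or a heptagon and a triangle. Let $h$ be the number of hexagons and $\sigma$ the number of stars. By~\eqref{eq:euler},
\begin{equation}\label{eq:paths}
\pi=n-|E(S)|=2+\sum_T\Bigl(\frac{s_T-b_T}2-1\Bigr).
\end{equation}
The summand is $0$ for a hexagon, $-1$ for a star, $-1/2$ for a triangle, and $1/2$ for a pentagon or a heptagon.

\begin{description}
\item[Case 1. Two heptagons.]
There are two paths. Corners $6$ and $7$ of a heptagon have the same color, so an even number of the four path ends lie in $A$. Hence both paths or neither have ends of the same color, a contradiction.

\item[Case 2. Two pentagons.]
There is one path, and~\eqref{eq:paths} gives $\sigma=2$. The two apices have the same color, say $A$. In total, the tiles have $h+4$ sides with both ends in $A$. This counts each such rung twice, so $h$ is even. By~\eqref{eq:euler}, $n-2=2h+2\sigma+3$. Hence $n=2h+9\equiv1\pmod4$.

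\item[Case 3. A heptagon and a triangle.]
There is one path, and~\eqref{eq:paths} gives $\sigma=1$. Color the heptagon as in Table~\ref{tab:tiles}. The path joins its corners $6$ and $7$, and together with the rung $67$ it forms a simple closed curve. This curve and the cycles of $S$ are pairwise disjoint. Shade the regions between them black and white, so that the shade changes across each curve and the heptagon is black.

The rung $67$ is the only rung between tiles of different shades. So the numbers of rungs of the white tiles have an odd sum. Hexagons and stars have an even number of rungs, so the triangle is white.

Let $h'$ and $\sigma'$ be the numbers of black hexagons and black stars. The black tiles have $h'+2$ sides with both ends in $A$, and each such rung is counted twice. So $h'$ is even. Each edge of $S$ has exactly one black side, which gives
\[
n-1=|E(S)|=4+4h'+6\sigma'.
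\]
As $\sigma'\in\{0,1\}$, we get $n\equiv5$ or $n\equiv3\pmod8$.\qedhere
\end{description}
\end{proof}

\begin{theorem}\label{thm:upper}
A simple bipartite $2$-planar graph with $n\ge4$ vertices has at most $f(n)$ edges.
\end{theorem}

\begin{proof}
We show by induction on $n$ that every such graph $G$ with $\Delta(G)\le2$ is connected and has minimum degree at least $4$. The theorem then follows from Lemma~\ref{lem:global}. That lemma and the induction hypothesis also give $\Delta\ge0$ for all smaller graphs with at least four vertices.

For $n=4$ we have $m\le4$, so $\Delta\ge4$. Let $n\ge5$ and $\Delta(G)\le2$, and fix a drawing of $G$. Suppose that $v$ has degree at most $3$. Since
\[
\Delta(G)=\Delta(G-v)+14-4\deg(v),
\]
we get $\deg(v)=3$ and $\Delta(G-v)=0$. So the drawing of $G-v$ is a tube. Every crossed edge of a tube has two crossings, and hence the edges at $v$ can cross only the cycles $C_i$. Erase the edges of these cycles from the tube. Each resulting cell is an ear, a vertex-free cell, or the union of the two strips along one edge of the frame. It therefore has at most two vertices on its boundary. Thus $v$ has at most two neighbors, a contradiction.

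So the minimum degree is at least $4$. If $G$ were the disjoint union of non-empty graphs $G_1$ and $G_2$, both would have at least four vertices, and $\Delta(G)=\Delta(G_1)+\Delta(G_2)+36\ge36$. Hence $G$ is connected.
\end{proof}

\begin{theorem}\label{thm:char}
A simple bipartite $2$-planar graph with $n\ge4$ vertices has $3.5n-9$ edges if and only if it can be drawn as a tube. Such a graph exists if and only if $n=30$, or $n\ge54$ and $n\equiv6\pmod8$. In particular, the bound $f(46)$ is not attained.
\end{theorem}

\begin{proof}
A tube has $3.5n-9$ edges by~\eqref{eq:loss}. The converse and the condition $n\equiv6\pmod8$ follow from Lemma~\ref{lem:global} and the proof of Theorem~\ref{thm:upper}. Theorem~\ref{thm:lower} gives the graphs for the stated values of $n$.

Consider a tube without parallel edges. The two stars cannot share their boundary, so $t>1$. No hexagon is wide on $C_1$ or $C_t$, since its chord would be parallel to a diagonal of a star. Hence $|C_2|=|C_{t-1}|=18$. By~\eqref{eq:ring}, $t$ is odd and $|C_3|\equiv6\pmod8$. If $t=3$, then $n=30$. If $t\ge5$, then $n\ge6+18+6+18+6=54$.
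\end{proof}

\subsection{Proof of Lemma~\ref{lem:tile}}\label{sec:tileproof}

All corners have positive value. An annulus has at least three sides, one for the $0$-stretch at each crossing, so its charge is at least $3$. It remains to consider a disc $T$ whose corner values sum to at most $20$.

Suppose that $T$ is empty. Then it has three or four sides. With three sides, it is a triangle, with sum $19$, or all its corners have the same color and the sum is $21$. With four sides, a rung would make the sum at least $24$. So there is no rung and no paying corner, and $T$ is of kind~(iii).

Now let $T$ contain the cluster $e_1,\dots,e_j$. Call an $r$-stretch \emph{proper} if $r\ge1$. Every stick other than a tip lies on exactly one proper stretch. The \emph{worth} of a proper stretch is the total value of the one or two corners that contain its sticks.
\begin{enumerate}
\item[(a)] A short ear is worth $3$.
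\item[(b)] A long ear is worth $3$ if its corner lies between two rungs, and $1$ otherwise.
\item[(c)] A proper stretch that is not an ear is worth at least $6$. If it is a $1$-stretch with ends of the same color, it is worth $8$.
\end{enumerate}
For the last assertion, note that by~$(*)$ exactly one of the two neighboring sides is a rung, so the two corners have values $5$ and $3$.

\paragraph{Case 1. The cluster is a cycle.}
As $T$ is a disc, all sticks leave the core on the same side. There are no tips, and there are $j$ proper stretches, all of them $1$-stretches. Let $u$ be the number of those that are not ears. The total worth is at least $3(j+u)$, so $j+u\le6$. By~$(*)$, an ear along $e_i$ gives a common endpoint of $e_{i-1}$ and $e_{i+1}$.
\begin{itemize}
\item If $j=3$, the edges cross pairwise, so there is no ear. The tile has six corners and the diagonals $14,25,36$. It is a star, with sum $18$ and no paying corner, or its colors are $AAABBB$ and the sum is $22$.
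\item If $j=4$, the two stretches that join $e_1$ and $e_3$ are not both ears. Otherwise $e_1$ and $e_3$ would be parallel and bound a region without vertices. The same holds for $e_2$ and $e_4$. So $u=2$, and each of the two pairs of stretches contains one ear. The other stretch of the pair then has ends of the same color. By~(c), the sum is $22$.
\item If $j\in\{5,6\}$ and $u=0$, the cluster contains a closed walk of length $5$ or $3$, which is impossible.
\item If $j=5$ and $u=1$, the tile has six corners and the diagonals $13,24,35,46,25$. They form a path through all corners and so determine the coloring. Hence $T$ is a hexagon. It has four short ears and two single-stick corners with $\beta=2$. So the sum is $18$ and no corner is paying.
\end{itemize}

\paragraph{Case 2. The cluster is a path.}
If $j=2$, the tile has four corners, all with tips, and it is of kind~(iii).

Let $j\ge3$. There are two tips and $j-1$ proper stretches, so the proper stretches have total worth at most $10$. At least two of them are $1$-stretches. For $j=3$ they run along the two sides of the only middle-part. For $j\ge4$, one runs along $e_2$, on the side where the sticks leave the crossing of $e_2$ and $e_3$. Another runs along $e_{j-1}$ in the same way.

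If $j=3$, the two stretches are not both ears, for the same reason as above. If neither is an ear, the total worth is at least $12$. If one is an ear, the other has ends of the same color, and the total worth is $11$. Hence $j\ge4$.

\emph{Suppose that some proper stretch is not an ear.} The total worth is at least $6+3+(j-3)$. So $j=4$, the charge is $2$, one $1$-stretch is an ear, the other is not, and the $2$-stretch is an ear of worth $1$. Up to symmetry, $e_1,\dots,e_4$ are the diagonals $26,13,25,46$ of a tile with six corners, and the long ear is at corner $6$. Let this corner have color $A$. Then corners $2$ and $4$ have color $B$, and corner $5$ has color $A$. By~(b), corner $1$ has color $B$, so the colors are $BBABAA$. Corners $1,2,5$ are closed, and corners $3,4$ have $\beta=2$. Only corner $6$ is paying, and $T$ is of kind~(iii).

\emph{Suppose that all proper stretches are ears.} The tile has $j+1$ corners. Its shape is determined by the sides on which the sticks leave the core at its $j-3$ inner crossings. If $t\ge2$ of the ears are short, the total worth is at least $2t+j-1$. Hence $j\le7$, and $t=2$ if $j\ge6$. Two consecutive inner crossings with sticks on the same side give a third short ear. So the sides alternate if $j\ge6$. Up to symmetry, this leaves the following shapes, listed with all their proper colorings.
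\begin{center}
\begin{tabular}{cllllc}
\toprule
$j$ & Sides & $e_1,\dots,e_j$ & Long ears & Colors & Worth\\
\midrule
$4$ & -- & $25,13,24,35$ & $5$ & $ABBAA$ & $9$\\
$5$ & equal & $26,13,24,35,46$ & $6$ & none & --\\
$5$ & alternating & $26,13,25,46,35$ & $3,6$ & $BAAABB$ & $12$\\
$6$ & alternating & $27,13,26,47,35,46$ & $3,6,7$ & $AABAABB$ & $9$\\
 & & & & $BAAABBB$ & $15$\\
$7$ & alternating & $28,13,27,48,36,57,46$ & $3,4,7,8$ & $BAAAABBB$ & $18$\\
\bottomrule
\end{tabular}
\end{center}
The second shape has no proper coloring because of the diagonals $24,46,26$. The two entries of worth $9$ are the pentagon and the heptagon, and their charge is $10+9-18=1$. All their corners other than the long ears are closed, and corner $3$ of the heptagon has $\beta=2$. So the paying corners are as stated in~(ii).\qed

\section{Bipartite 2-Planar Multigraphs}

The decomposition into tiles also gives the exact bound when parallel edges are allowed.

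\begin{theorem}\label{thm:multi}
For $n\ge8$, the maximum number of edges of a bipartite $2$-planar multigraph with $n$ vertices is $\lfloor3.5n\rfloor-7$ if $4\nmid n$, and $3.5n-8$ if $4\mid n$.
\end{theorem}

\begin{proof}
We start with the constructions. To \emph{fold} a boundary cycle, choose two antipodal vertices at which rungs end and identify the two halves of the cycle between them. This respects the colors. In the pieces below, each tile meets a boundary cycle in at most one path, and this path lies in one half. So each tile keeps distinct corners.

The ring $R(2,6)$ consists of two hexagons. The annulus $P(0,0)$ consists of two pentagons, and both its boundary cycles have length $2$. Glue $c\in\{0,1,2\}$ copies of $P(0,0)$ in a row, continue with $a\ge0$ rings $R(2,6),R(6,2),R(2,6),\dots$, and fold both ends. Then $n=2+3c+4a$ and the total loss is $c/2$. This covers all $n\ge8$ with $n\not\equiv3\pmod4$.

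For $n\equiv3\pmod4$, take two pentagons whose apices are the ends of a single edge. Join them as in $P(i,c)$ by three chains, each now consisting of one hexagon. The tiles meet one boundary cycle in paths of lengths $1,3,1,3$, and the other in paths of lengths $1,3,1,1$. Attach $a\ge0$ rings $R(6,2),R(2,6),\dots$ to the second cycle and fold both ends. Then $n=11+4a$ and the total loss is $1/2$.

By~\eqref{eq:loss}, these multigraphs have the stated numbers of edges. Suppose that two parallel edges bound a region without vertices. An edge that crosses one of them must also cross the other. Both would then be diagonals of one tile, but a tile has no parallel diagonals. So both are uncrossed, and the region contains a whole tile. This is impossible, as each tile has at least five distinct corners.

For the upper bound, we use the tiles of Section~\ref{sec:details}. By~\eqref{eq:euler},
\[
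4(3.5n-7-m)=4g+\sum_T\lambda_T,\qquad\text{where }\lambda_T=7s_T-14\chi_T-4j_T-2b_T.
\]
Give each corner the \emph{weight} $7-2w-\beta$, so that $\lambda_T$ is the total weight of $T$ minus $14\chi_T$. A corner without sticks weighs at least $5$, a tip weighs $4$, any other single stick at least $3$, and a short ear $2$. A long ear weighs at least $1$, and it weighs $3$ if it lies between two rungs.

A hexagon has $\lambda_T=0$. We claim that $\lambda_T>0$ for every other tile. This is clear for annuli, for empty tiles, and for clusters with two edges. For the remaining tiles we use the descriptions from Section~\ref{sec:tileproof}, which also hold for multigraphs.
\begin{itemize}
\item If the cluster is a cycle, then $\lambda_T\ge2j+4u-14$. We have $u=3$ for $j=3$ and $u\ge2$ for $j=4$. For $j=5,6,7$ we have $u\ge1$, as otherwise there is an odd closed walk. So $\lambda_T>0$ unless $j=5$ and $u=1$, which is the hexagon.
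\item If the cluster is a path with $j\ge3$, the two tips weigh $8$, and we need weight at least $7$ from the other corners. This holds if some proper stretch is not an ear, since it contributes at least $6$ and there is another one. If all proper stretches are ears, then $j\ge4$, and they contribute at least $2+2+(j-3)$. This suffices for $j\ge6$. For $j=4,5$, the last table shows that some long ear lies between two rungs, which gives at least $2+2+3$.
\end{itemize}
Hence $m\le3.5n-7$. In case of equality, all tiles are hexagons. Each has exactly one rung with ends in $A$, so their number $h$ is even. Then $n=2h+2\equiv2\pmod4$, and the theorem follows.
\end{proof}

\section{Conclusions and Open Problems}

We have determined the maximum number of edges of bipartite $2$-planar graphs for all $n\ge47$, and of multigraphs for all $n\ge8$. Some questions remain.
\begin{enumerate}
\item What are the remaining values for simple graphs with $n\le46$? Our constructions attain $f(n)$ for several of these $n$, while Theorem~\ref{thm:char} shows that it is not attained for $n=6,14,22,38,46$.
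\item Can the graphs with $3.5n-9$ edges be recognized in linear time? Theorem~\ref{thm:char} provides a structure to look for.
\item What is the exact maximum for simple bipartite $3$-planar graphs? The bound $4n-8$ of~\cite{BP} is tight up to an additive constant. Our decomposition does not carry over directly, because the components of the crossing graph are no longer paths and cycles.
\end{enumerate}

\end{document}
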